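\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title[Alternating polynomials and polarizations]{Alternating polynomials, nil algebras, and polarizations of matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nil algebra, polynomial identity, alternating polynomial, cocharacter, matrix invariant, polarization, Clifford algebra}
\subjclass[2020]{Primary 16R30; Secondary 16R10, 16N40, 13A50, 17B20.}

\begin{abstract}
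Over a field of characteristic $0$, we construct a multilinear polynomial that is alternating in $\lfloor n^2/2\rfloor$ variables and does not follow from the identity $x^n\equiv 0$. Consequently, the joint invariants of $n\times n$ matrices cannot be generated by polarizing the invariants of fewer than $\lfloor n^2/2\rfloor$ matrices. Thus the bound $n^2$ in Weyl's polarization theorem is optimal within a factor of $2$. For the adjoint representations of the other classical Lie algebras of rank at least $5$, Weyl's bound is optimal within a factor of $5$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field of characteristic $0$ and $n\geqslant 2$. J.~Dubnov and V.~Ivanov~\cite{DubIva}, M.~Nagata~\cite{Nagata}, and G.~Higman~\cite{Higman} proved that an associative $F$-algebra satisfying $x^n\equiv 0$ is nilpotent. Let $N(n)$ be the least number such that $x_1\cdots x_{N(n)}\equiv 0$ follows from $x^n\equiv 0$. In 1974 Yu.P.~Razmyslov~\cite{Razmyslov} showed that $N(n)\leqslant n^2$, and in 1975 E.N.~Kuzmin~\cite{Kuzmin} showed that $N(n)\geqslant n(n+1)/2$. Recently D.~Goel~\cite{Goel} obtained $N(n)\leqslant n^2-2$ for $n\geqslant 3$. By the work of Razmyslov and C.~Procesi~\cite{Procesi}, the joint invariants of $n\times n$ matrices are generated in degrees at most $N(n)$.

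These results concern degrees. Here we study the other parameter of a generating system, the number of essentially different variables that it involves. Equivalently, we ask how many rows the corresponding Young diagrams can have. The known upper bounds are quadratic in $n$, and the only general lower bound that we are aware of is linear. We prove that the true growth is quadratic, both for nil algebras (Theorem~\ref{TheoremNil}) and for invariants (Theorem~\ref{TheoremPol}).

\subsection{Alternating polynomials in nil algebras}
Denote by $F\langle X\rangle$ the free associative algebra without $1$, and by $T_n$ its T-ideal generated by $x^n$. Thus $T_n$ is the ideal generated by all $u^n$, $u\in F\langle X\rangle$.

Let $H(n)$ be the largest $d$ such that some multilinear polynomial outside $T_n$ is alternating in $d$ variables. In other words, $H(n)$ is the greatest height of a Young diagram in the cocharacters of the variety $x^n\equiv 0$. Clearly, $H(n)<N(n)$.

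Fix an integer $k$ with $1\leqslant k\leqslant (n+1)/2$ and put
$$b_i:=n-2i+1\quad(1\leqslant i\leqslant k),\qquad d:=2(b_1+\dots+b_k)=2k(n-k).$$
Cut the word $x_1x_2\cdots x_d$ into consecutive pieces $w_1,\ldots,w_k$ of lengths $2b_1,\ldots,2b_k$. (The last piece is empty if $n=2k-1$.) Define
$$f_{n,k}:=\sum_{\sigma\in S_d}(\sign\sigma)\,
\sigma(w_1)\,y_1\,\sigma(w_2)\,y_2\cdots y_{k-1}\,\sigma(w_k),$$
where $\sigma$ replaces each $x_r$ with $x_{\sigma(r)}$. This polynomial is multilinear of degree $d+k-1$ and alternating in $x_1,\ldots,x_d$.

\begin{theorem}\label{TheoremNil}
For every $1\leqslant k\leqslant (n+1)/2$ we have $f_{n,k}\notin T_n$.
\end{theorem}

If $k=\lceil n/2\rceil$, then $d=\lfloor n^2/2\rfloor$ and $d+k=n(n+1)/2$. This gives the following.

\begin{corollary}
We have $\lfloor n^2/2\rfloor\leqslant H(n)\leqslant n^2-1$. In particular, the Capelli identities of rank $\lfloor n^2/2\rfloor$ do not all follow from $x^n\equiv 0$.
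\end{corollary}

\begin{remark}
The degree of $f_{n,\lceil n/2\rceil}$ equals $n(n+1)/2-1$. Hence Theorem~\ref{TheoremNil} provides a second family of polynomials on which Kuzmin's lower bound is attained. Kuzmin's own example involves only two variables.
\end{remark}

\subsection{Polarizations}
Let $\mathfrak g$ be a split reductive Lie algebra over $F$. Denote by $C_m(\mathfrak g)$ the algebra of $\mathfrak g$-invariant polynomial functions on the direct sum of $m$ copies of the adjoint module. The \textit{polarizations} of $q\in C_r(\mathfrak g)$ are the multihomogeneous components of the functions
$$q\Bigl(\sum_{j=1}^m c_{1j}z_j,\ \ldots,\ \sum_{j=1}^m c_{rj}z_j\Bigr)\in C_m(\mathfrak g),\qquad c_{ij}\in F.$$
Let $\pol(\mathfrak g)$ be the least $r$ such that, for every $m$, the polarizations of the elements of $C_r(\mathfrak g)$ generate $C_m(\mathfrak g)$. H.~Weyl's theorem~\cite[Chapter~II, \S5]{Weyl} states that $\pol(\mathfrak g)\leqslant\dim\mathfrak g$.

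Weyl's bound holds for any module and can be very far from optimal. For instance, all orthogonal invariants of vectors come from scalar products, whatever the dimension. For matrices, the trace of the standard polynomial of degree $2n-1$ is an indecomposable invariant (see B.~Kostant~\cite{Kostant}), which gives $\pol(\mathfrak{gl}_n)\geqslant 2n-1$. The next theorem determines the order of growth for all classical series.

\begin{theorem}\label{TheoremPol}
We have $\pol(\mathfrak g)\geqslant\lfloor n^2/2\rfloor$ in each of the following cases:
\begin{enumerate}
\item $\mathfrak g=\mathfrak{gl}_n$ or $\mathfrak{sl}_n$, and $n\geqslant 2$;
\item $\mathfrak g=\mathfrak{so}_{2n}$, $\mathfrak{so}_{2n+1}$, or $\mathfrak{sp}_{2n}$, and $n\geqslant 5$.
\end{enumerate}
\end{theorem}

In the second case $\dim\mathfrak g\leqslant 2n^2+n\leqslant 5\lfloor n^2/2\rfloor$. Hence we obtain the following.

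\begin{corollary}
For $\mathfrak g=\mathfrak{sl}_n$ we have $\frac12\dim\mathfrak g\leqslant\pol(\mathfrak g)\leqslant\dim\mathfrak g$. For every classical simple Lie algebra of rank at least $5$ we have $\frac15\dim\mathfrak g\leqslant\pol(\mathfrak g)\leqslant\dim\mathfrak g$.
\end{corollary}

We do not determine the exact values of $H(n)$ and $\pol(\mathfrak g)$, and we make no claim about the following conjecture of Kuzmin.

\begin{conjecture}
$N(n)=n(n+1)/2$.
\end{conjecture}

It is known for $n\leqslant 4$ (see~\cite{DrenFor, VaughanLee}). I.P.~Shestakov and N.~Zhukavets~\cite{SheZhu} confirmed it for $n=5$ in the case of two-generated superalgebras.

\begin{remark}
Both $H(n)$ and $\pol(\mathfrak{gl}_n)$ are at most $N(n)$. So if the conjecture is true, our lower bounds for these two numbers are exact up to an additive error of $\lceil n/2\rceil$. In any case, neither number can have an upper bound $cn^2+o(n^2)$ with $c<1/2$.
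\end{remark}

\subsection{Examples}
Write $s_m$ for the standard polynomial of degree $m$.

\begin{example}
For $k=1$ we have $f_{n,1}=s_{2n-2}(x_1,\ldots,x_{2n-2})$. This is the case that corresponds to the classical invariant $\tr s_{2n-1}$.
\end{example}

\begin{example}
For $n=3$ and $k=2$ we get $s_4(x_1,\ldots,x_4)y_1\notin T_3$. For $n=6$ and $k=3$ the pieces have lengths $10$, $6$, $2$. The polynomial $f_{6,3}$ has degree $20$ and is alternating in $18$ variables. Accordingly $\pol(\mathfrak{gl}_6)\geqslant 18$, whereas the classical bound is $11$.
\end{example}

\subsection{The method}
Two ideas are taken from earlier work. The first is Kuzmin's: one separates the powers of a single element by auxiliary letters and records the exponents as a commutative monomial (see~\cite{DrenFor}). The second goes back to S.~Rosset~\cite{Rosset}: a set of alternating variables is treated as one odd element. It was applied to traces and tensors of matrices in~\cite{BreProSpe, HubPro}.

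Our contribution is a linear functional on a Clifford algebra, built from the square of the Vandermonde determinant, that vanishes on all relations caused by $x^n\equiv 0$.

In Section~\ref{SectionSym} we prove two lemmas on complete symmetric polynomials. In Section~\ref{SectionClifford} we construct the functional. In Section~\ref{SectionAlt} we evaluate $f_{n,k}$ on triangular matrices and prove Theorem~\ref{TheoremNil}. In Section~\ref{SectionLower} we pass to invariants and prove Theorem~\ref{TheoremPol}.

\section{Complete symmetric polynomials}\label{SectionSym}

For $I\subseteq\{1,\ldots,k\}$ and commuting variables $z_1,\ldots,z_k$, put
$$z_I:=\prod_{i\in I}z_i,\qquad
\Delta_I(z):=\prod_{\substack{i,l\in I\\ i<l}}(z_i-z_l),\qquad
\partial_I:=\prod_{i\in I}\frac{\partial}{\partial z_i}.$$
Empty products equal $1$. If $I\ne\varnothing$, denote by $h_I(z)$ the sum of all monomials of degree $n+1-|I|$ in the variables $z_i$, $i\in I$. The divided difference formula for the function $z^n$ reads
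\begin{equation}\label{EqDivided}
h_I(z)=\sum_{i\in I}\frac{z_i^n}{\prod_{l\in I\setminus\{i\}}(z_i-z_l)}.
\end{equation}

\begin{lemma}\label{LemmaPoles}
Let $J\subseteq I$ and $I\neq\varnothing$. Then
$$\Delta_I(z)^2\,\Delta_J(z)\,z_J\,\partial_Jh_I(z)$$
belongs to the ideal of $F[z_1,\ldots,z_k]$ generated by $z_1^n,\ldots,z_k^n$.
\end{lemma}
\begin{proof}
Put $\varepsilon_i:=1$ for $i\in J$ and $\varepsilon_i:=0$ otherwise. Apply $\partial_J$ to the $i$th summand of~(\ref{EqDivided}). We differentiate at most once in each variable. Hence the result is a linear combination of fractions
$$\frac{z_i^{\,p}}{\prod_{l\in I\setminus\{i\}}(z_i-z_l)^{q_l}},
\qquad p\geqslant n-\varepsilon_i,\quad q_l\leqslant 1+\varepsilon_i+\varepsilon_l.$$
The factor $z_i-z_l$ occurs in $\Delta_I^2\Delta_J$ with multiplicity $2+\varepsilon_i\varepsilon_l$, and
$$2+\varepsilon_i\varepsilon_l-(1+\varepsilon_i+\varepsilon_l)=(1-\varepsilon_i)(1-\varepsilon_l)\geqslant 0.$$
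So $\Delta_I^2\Delta_J$ clears every denominator. The monomial $z_J$ is divisible by $z_i^{\varepsilon_i}$. Therefore each fraction becomes a polynomial multiple of $z_i^n$.
\end{proof}

We also need this statement after a change of coordinate.

\begin{lemma}\label{LemmaChange}
Let $\Lambda$ be a commutative $F$-algebra with $1$, and let $a\in t\Lambda[t]$. If $J\subseteq I$ and $I\neq\varnothing$, then
$$\Delta_I(t)^2\,\Delta_J(t)\,t_J\cdot(\partial_Jh_I)\bigl(a(t_1),\ldots,a(t_k)\bigr)$$
belongs to the ideal of $\Lambda[t_1,\ldots,t_k]$ generated by $t_1^n,\ldots,t_k^n$.
\end{lemma}
\begin{proof}
By specialization, it suffices to treat the case where $\Lambda=F[\alpha_1,\ldots,\alpha_s]$ is a polynomial ring and $a=\alpha_1t+\dots+\alpha_st^s$, $s\geqslant 1$. Let $K$ be the field of fractions of $\Lambda$. The ring $\Lambda[t_1,\ldots,t_k]/(t_1^n,\ldots,t_k^n)$ is a free $\Lambda$-module, so it embeds into the local ring
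$$Q:=K[t_1,\ldots,t_k]/(t_1^n,\ldots,t_k^n).$$

Put $z_i:=a(t_i)\in Q$. The polynomials $a(t_i)/t_i$ and $(a(t_i)-a(t_l))/(t_i-t_l)$ have constant term $\alpha_1\ne0$, so they are invertible in $Q$. Consequently $z_i^n=0$, and the element in question equals a unit times
$$\Delta_I(z)^2\Delta_J(z)z_J(\partial_Jh_I)(z).$$
This is zero by Lemma~\ref{LemmaPoles}.
\end{proof}

\section{A functional on a Grassmann envelope}\label{SectionClifford}

Let $E=E_0\oplus E_1$ be the Grassmann algebra with $1$ on generators $e_1,e_2,\ldots$. Let $C=C_0\oplus C_1$ be the Clifford algebra over $F[t_1,\ldots,t_k]$ with odd generators $\xi_1,\ldots,\xi_k$ and relations
$$\xi_i^2=t_i,\qquad \xi_i\xi_l=-\xi_l\xi_i\quad(i\ne l).$$
For $J=\{j_1<\dots<j_s\}$ put $\xi_J:=\xi_{j_1}\cdots\xi_{j_s}$. These elements form a basis of $C$ over $F[t_1,\ldots,t_k]$.

Consider the Grassmann envelope
$$G:=(E_0\otimes C_0)\oplus(E_1\otimes C_1)$$
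inside the ordinary tensor product $E\otimes C$. Every element of $G$ is uniquely written as $\sum_Jg_J\xi_J$, where $g_J\in E[t_1,\ldots,t_k]$ has coefficients of the same parity as $|J|$. In this notation the coefficients $g_J$ commute with all $\xi_i$.

For $1\leqslant i\leqslant k$ define the subalgebra
$$G_i:=\{a(t_i)+\theta(t_i)\xi_i\mid a\in E_0[t],\ \theta\in E_1[t]\}.$$
If $i\ne l$, then $G_i$ and $G_l$ commute elementwise. Indeed, $E_0[t_1,\ldots,t_k]$ is central in $G$, and
$$\theta\xi_i\cdot\theta'\xi_l=\theta\theta'\,\xi_i\xi_l=\theta'\theta\,\xi_l\xi_i=\theta'\xi_l\cdot\theta\xi_i$$
for odd $\theta,\theta'$.

We call $(u_1,\ldots,u_k)$ an \textit{admissible tuple} if
$$u_i=a(t_i)+\theta(t_i)\xi_i,\qquad 1\leqslant i\leqslant k,$$
for some $a\in tE_0[t]$ and $\theta\in E_1[t]$ that do not depend on $i$. The elements of such a tuple commute. Let $\mathcal I$ be the two-sided ideal of $G$ generated by all $h_I(u_1,\ldots,u_k)$, where $I\ne\varnothing$ and $(u_1,\ldots,u_k)$ is admissible.

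Put $\Delta:=\prod_{1\leqslant i<l\leqslant k}(t_i-t_l)$. Define a linear map $\Phi\colon G\to E_0$ as follows: $\Phi\bigl(\sum_Jg_J\xi_J\bigr)$ is the coefficient of $(t_1\cdots t_k)^{n-1}$ in $\Delta^2g_\varnothing$.

\begin{lemma}\label{LemmaKill}
$\Phi(\mathcal I)=0$.
\end{lemma}
\begin{proof}
Fix $I\neq\varnothing$ and an admissible tuple. The elements $\nu_i:=\theta(t_i)\xi_i$ commute with each other. Moreover, $\nu_i^2=\theta(t_i)^2t_i=0$ because $\theta(t_i)$ is odd. By Taylor's formula,
$$h_I(u_1,\ldots,u_k)=\sum_{J\subseteq I}g_J\xi_J,$$
where, for $J=\{j_1<\dots<j_s\}$,
$$g_J=(\partial_Jh_I)\bigl(a(t_1),\ldots,a(t_k)\bigr)\,\theta(t_{j_1})\cdots\theta(t_{j_s}).$$

The product $\theta(t_{j_1})\cdots\theta(t_{j_s})$ changes sign when two of the variables $t_j$, $j\in J$, are interchanged. Hence it is divisible by $\Delta_J(t)$ in $E[t_1,\ldots,t_k]$. Since $\Delta_I(t)$ divides $\Delta$, Lemma~\ref{LemmaChange} with $\Lambda=E_0$ yields
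\begin{equation}\label{EqInIdeal}
\Delta^2\,t_J\,g_J\in(t_1^n,\ldots,t_k^n)\,E[t_1,\ldots,t_k].
\end{equation}

Now multiply $g_J\xi_J$ on the left by $p\,\xi_K\in G$ and on the right by $q\,\xi_L\in G$, where $p,q\in E[t_1,\ldots,t_k]$. The product $\xi_K\xi_J\xi_L$ is, up to sign, a monomial in the $t_i$ times a basis element. If this basis element is not $\xi_\varnothing$, then $\Phi$ vanishes on the result by definition. If it is $\xi_\varnothing$, then every $j\in J$ lies in exactly one of $K$ and $L$, so the monomial is divisible by $t_J$. In that case, by~(\ref{EqInIdeal}), the coefficient of $(t_1\cdots t_k)^{n-1}$ is zero.
\end{proof}

\begin{lemma}\label{LemmaValue}
$\Phi\bigl(e\,t_1^{b_1}\cdots t_k^{b_k}\bigr)=e$ for every $e\in E_0$.
\end{lemma}
\begin{proof}
We have $n-1-b_i=2(i-1)$. So we need the coefficient of $t_2^2t_3^4\cdots t_k^{2k-2}$ in $\Delta^2$. For the lexicographic order with $t_k>\dots>t_1$, the leading term of $\Delta$ is $\pm t_2t_3^2\cdots t_k^{k-1}$. Hence the required coefficient equals $1$.
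\end{proof}

\section{Alternating polynomials}\label{SectionAlt}

Denote the matrix units of $M_k(G)$ by $E_{il}$. Let $B\subseteq M_k(G)$ be the subalgebra without $1$ generated by
$$\bar x_r:=\diag(e_r\xi_1,\ldots,e_r\xi_k)\quad(r\geqslant 1),\qquad
\bar y_i:=E_{i,i+1}\quad(1\leqslant i<k).$$
Every $u=(u_{il})\in B$ is upper triangular and has the following properties.
\begin{enumerate}
\item The tuple $(u_{11},\ldots,u_{kk})$ is admissible.
\item For $i\leqslant l$, the entry $u_{il}$ lies in the span $G_iG_{i+1}\cdots G_l$ of the products $g_ig_{i+1}\cdots g_l$, $g_j\in G_j$.
\end{enumerate}
Indeed, a product of generators containing some $\bar y_i$ has zero diagonal, while the $i$th diagonal entry of $\bar x_{r_1}\cdots\bar x_{r_s}$ is $e_{r_1}\cdots e_{r_s}\xi_i^s$ with $s\geqslant1$. This proves Property~1. The upper triangular matrices with Property~2 form a subalgebra containing the generators, which proves Property~2.

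\begin{lemma}\label{LemmaNil}
If $u\in B$, then all entries of $u^n$ belong to $\mathcal I$.
\end{lemma}
\begin{proof}
Write $u_i:=u_{ii}$. The $(i,l)$ entry of $u^n$ is the sum, over all chains $i=i_1<\dots<i_j=l$, of the elements
\begin{equation}\label{EqChain}
\sum_{c_1+\dots+c_j=n+1-j}u_{i_1}^{c_1}\,u_{i_1i_2}\,u_{i_2}^{c_2}\,u_{i_2i_3}\cdots u_{i_{j-1}i_j}\,u_{i_j}^{c_j}.
\end{equation}
By Property~2 and linearity, we may replace each $u_{i_si_{s+1}}$ with a product $g'_sg''_s$, where
$$g'_s\in G_{i_s},\qquad g''_s\in G_{i_s+1}G_{i_s+2}\cdots G_{i_{s+1}}.$$

All factors to the left of $g''_s$ lie in the subalgebra generated by $G_1,\ldots,G_{i_s}$, so $g''_s$ commutes with them. All factors to the right of $g'_s$ lie in the subalgebra generated by $G_{i_s+1},\ldots,G_k$, so $g'_s$ commutes with them. Moving these factors to the ends, we turn~(\ref{EqChain}) into
$$g''_1\cdots g''_{j-1}\cdot h_I(u_1,\ldots,u_k)\cdot g'_1\cdots g'_{j-1},\qquad I=\{i_1,\ldots,i_j\}.$$
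This element lies in $\mathcal I$ by Property~1.
\end{proof}

Let $P$ be the space of multilinear polynomials in $x_1,\ldots,x_d,y_1,\ldots,y_{k-1}$. For $f\in P$, denote by $\bar f\in B$ its value at $x_r=\bar x_r$, $y_i=\bar y_i$. Define $\varphi(f)\in F$ to be the coefficient of $e_1\cdots e_d$ in $\Phi(\bar f_{1k})$, where $\bar f_{1k}$ is the upper right entry of $\bar f$.

\begin{lemma}\label{LemmaFunctional}
The linear functional $\varphi\colon P\to F$ has the following properties:
\begin{enumerate}
\item $\varphi(P\cap T_n)=0$;
\item $\varphi(f_{n,k})=d!$;
\item $\varphi$ vanishes on each monomial in which $y_1,\ldots,y_{k-1}$ do not occur in this order.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{LemmaNil}, every value on $B$ of a polynomial from $T_n$ lies in the ideal $M_k(\mathcal I)$ of $M_k(G)$. So the first assertion follows from Lemma~\ref{LemmaKill}.

The $(1,k)$ entry of the value of $\sigma(w_1)y_1\cdots y_{k-1}\sigma(w_k)$ equals
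$$e_{\sigma(1)}\cdots e_{\sigma(d)}\,\xi_1^{2b_1}\cdots\xi_k^{2b_k}
=(\sign\sigma)\,e_1\cdots e_d\,t_1^{b_1}\cdots t_k^{b_k}.$$
Since $d$ is even, Lemma~\ref{LemmaValue} gives the second assertion.

The third one holds because the matrices $\bar x_r$ are diagonal, and $E_{i,i+1}DE_{l,l+1}=0$ for diagonal $D$ unless $l=i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremNil}]
By Lemma~\ref{LemmaFunctional}, the functional $\varphi$ vanishes on $P\cap T_n$, while $\varphi(f_{n,k})=d!\ne0$.
\end{proof}

\section{Lower bound for polarizations}\label{SectionLower}

We call an invariant \textit{decomposable} if it is a sum of products of two homogeneous invariants of positive degree.

Put $m:=d+k$. Rename the variables of $P$ as $z_1,\ldots,z_{m-1}$, with $z_r=x_r$ for $r\leqslant d$, and introduce one more variable $z_0$. Let $S_m$ act on $\{0,\ldots,m-1\}$. For $\sigma\in S_m$, let $\Tr(\sigma)\in C_m(\mathfrak{gl}_n)$ be the product of the traces $\tr(z_iz_{\sigma(i)}z_{\sigma^2(i)}\cdots)$ over the cycles of $\sigma$.

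We use the fundamental theorems of Razmyslov~\cite{Razmyslov} and Procesi~\cite{Procesi} in the following form. The linear map $\Tr$ sends $FS_m$ onto the space of multilinear elements of $C_m(\mathfrak{gl}_n)$. Its kernel is spanned by the elements
\begin{equation}\label{EqKernel}
\sum_{\pi\in S_K}(\sign\pi)\,\sigma\pi,\qquad\sigma\in S_m,\quad K\subseteq\{0,\ldots,m-1\},\quad|K|=n+1,
\end{equation}
where $S_K$ is the symmetric group on $K$.

The next lemma is the standard passage from nil algebras to invariants. We include a proof because we need its precise form.

\begin{lemma}\label{LemmaTrace}
There is a linear functional $\psi$ on the multilinear part of $C_m(\mathfrak{gl}_n)$ that vanishes on decomposable invariants and satisfies $\psi(\tr(z_0f))=\varphi(f)$ for all $f\in P$.
\end{lemma}
\begin{proof}
Define a functional on $FS_m$ by sending an $m$-cycle $(0\ i_1\ \ldots\ i_{m-1})$ to $\varphi(z_{i_1}\cdots z_{i_{m-1}})$ and every other permutation to $0$. We claim that it vanishes on the elements~(\ref{EqKernel}).

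If some cycle of $\sigma$ is disjoint from $K$, then none of the $\sigma\pi$ is an $m$-cycle. Otherwise, cut the cycles of $\sigma$ after each letter of $K$. This produces $n+1$ nonempty words. As $\pi$ runs over $S_K$, the permutations $\sigma\pi$ attach the ends of these words to their beginnings in all possible ways. The $m$-cycles among them correspond to the $n!$ cyclic orderings of the words. All $m$-cycles have the same parity, so $\sign\pi$ is constant on these terms.

Write the word containing $z_0$ as $uz_0v$, and denote the other words by $v_1,\ldots,v_n$. The value of our functional on~(\ref{EqKernel}) is
$$\pm\varphi\Bigl(v\sum_{\rho\in S_n}v_{\rho(1)}\cdots v_{\rho(n)}\,u\Bigr).$$
The inner sum is the complete linearization of $x^n$ evaluated at $v_1,\ldots,v_n$. So the value is zero by Lemma~\ref{LemmaFunctional}.

Thus the functional factors through $\Tr$, and we obtain $\psi$. A multilinear decomposable invariant is a linear combination of products of at least two traces, and $\psi$ vanishes on such products by construction.
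\end{proof}

\begin{lemma}\label{LemmaRows}
Suppose that $C_m(\mathfrak g)$ contains a multilinear invariant $w$ that is alternating in $d$ variables and is not decomposable. Then $\pol(\mathfrak g)\geqslant d$.
\end{lemma}
\begin{proof}
Suppose that $C_m(\mathfrak g)$ is generated by polarizations of elements of $C_r(\mathfrak g)$, where $r<d$. Taking multilinear components, we get $w=w'+w''$, where $w''$ is multilinear and decomposable, and $w'$ is a linear combination of complete linearizations of multihomogeneous elements of $C_r(\mathfrak g)$.

For each such linearization, the $m$ variables split into at most $r$ groups, and the linearization is symmetric within each group. Two of the $d$ alternating variables fall into the same group. Hence alternation in these $d$ variables annihilates $w'$. It multiplies $w$ by $d!$ and preserves decomposability of $w''$. So $w$ is decomposable, a contradiction.
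\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremPol}]
Take $k=\lceil n/2\rceil$, so that $d=\lfloor n^2/2\rfloor$ and $m=n(n+1)/2\geqslant 3$. Realize $\mathfrak g$ by matrices in its natural representation and put
$$w_{\mathfrak g}:=\tr(z_0f_{n,k})\in C_m(\mathfrak g).$$
This invariant is multilinear and alternating in $d$ variables. By Lemma~\ref{LemmaRows}, it suffices to show that it is not decomposable.

For $\mathfrak g=\mathfrak{gl}_n$, Lemmas~\ref{LemmaFunctional} and~\ref{LemmaTrace} give $\psi(w_{\mathfrak g})=d!\ne0$, as required.

For $\mathfrak g=\mathfrak{sl}_n$, the substitution $z_i\mapsto z_i-\frac1n\tr(z_i)\cdot1$ defines a graded homomorphism $C_m(\mathfrak{sl}_n)\to C_m(\mathfrak{gl}_n)$. The image of $w_{\mathfrak{sl}_n}$ differs from $w_{\mathfrak{gl}_n}$ by a sum of multiples of the invariants $\tr(z_i)$. Since $m\geqslant2$, this difference is decomposable. Hence $w_{\mathfrak{sl}_n}$ is not decomposable.

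Finally, let $\mathfrak g$ be $\mathfrak{so}_{2n}$, $\mathfrak{so}_{2n+1}$, or $\mathfrak{sp}_{2n}$, and let $n\geqslant5$. Embed $\mathfrak{gl}_n$ into $\mathfrak g$ by $a\mapsto\diag(a,-a^T)$, adding a zero row and column in the case of $\mathfrak{so}_{2n+1}$. Restriction gives a graded homomorphism $C_m(\mathfrak g)\to C_m(\mathfrak{gl}_n)$. It sends $w_{\mathfrak g}$ to
$$\tr(z_0f_{n,k})+(-1)^m\tr(z_0f_{n,k}^{*}),$$
where $f_{n,k}^{*}$ is obtained from $f_{n,k}$ by reversing every monomial.

Since $k\geqslant3$, the variable $y_2$ precedes $y_1$ in each monomial of $f_{n,k}^{*}$. So $\varphi(f_{n,k}^{*})=0$ by Lemma~\ref{LemmaFunctional}, and $\psi$ takes the value $d!$ on the restriction of $w_{\mathfrak g}$. Therefore $w_{\mathfrak g}$ is not decomposable.
\end{proof}

\end{document}
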